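\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title[Hypersurface eigenvalues and isoperimetric ratio]{A short proof of the isoperimetric bound for the eigenvalues of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois, El Soufi and Girouard bounded every Laplace eigenvalue of a
compact hypersurface by means of the isoperimetric ratio of the domain
it encloses. We give a short proof of their theorem in its most general
form, with smaller constants. It uses no decomposition theorem for
metric measure spaces. Iterating the argument replaces one power of the
isoperimetric ratio by a squared logarithm.
\end{abstract}

\maketitle

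\section{Introduction}

Let $\Omega$ be a bounded domain with smooth boundary $\Sigma$ in a
complete Riemannian manifold $M$ of dimension $n+1\ge3$, and let
$$0=\lambda_1(\Sigma)\le\lambda_2(\Sigma)\le\cdots$$
be the eigenvalues of the Laplace--Beltrami operator of $\Sigma$. Even
when $M=\R^{n+1}$, the volume $|\Sigma|$ alone gives no upper bound for
them \cite{cde}. One does get a bound by also taking the enclosed volume
into account. For a nonempty open set $U\subset\Omega$, let $|U|$ be its
volume and $|\partial U|$ the $n$-dimensional Hausdorff measure of its
boundary. Set
$$I(U)=\frac{|\partial U|}{|U|^{n/(n+1)}},\qquad
I_0(\Omega)=\inf_{U\subset\Omega}I(U).$$
We write $\omega_{n+1}$ for the volume of the unit ball of $\R^{n+1}$,
and $\rho_n=(n+1)\omega_{n+1}$ for that of its boundary.

\medskip
Reilly \cite{reilly} and Chavel \cite{chavel} estimated
$\lambda_2(\Sigma)|\Sigma|^{2/n}$ by the isoperimetric ratio $I(\Omega)$,
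in Euclidean space and in Cartan--Hadamard manifolds respectively.
Colbois, El Soufi and Girouard \cite{ceg} then reached the whole spectrum
with the next two theorems. We state them with the constants given by our
proof, which are smaller than the original ones (see
Section~\ref{sec:proofs}).

\begin{thm}\label{eucl}
If $M=\R^{n+1}$, then for every $k\ge1$,
$$\lambda_k(\Sigma)|\Sigma|^{2/n}\le\gamma_n I(\Omega)^{1+2/n}k^{2/n},
\qquad
\gamma_n=\frac{2^{6+6/n}\,9^{n+1}}{n+1}\,\omega_{n+1}^{\frac1{n+1}}.$$
\end{thm}

\begin{thm}\label{ricci}
If the Ricci curvature of $M$ is at least $-na^2$, with $a\in\R$, then
for every $k\ge1$,
$$\lambda_k(\Sigma)\le\alpha_n\frac{I(\Omega)}{I_0(\Omega)}\,a^2
+\beta_n\left(\frac{I(\Omega)}{I_0(\Omega)}\right)^{1+2/n}
\left(\frac{k}{|\Sigma|}\right)^{2/n},$$
where $\alpha_n=64n\cdot9^{n+1}$ and
$\beta_n=64\cdot9^{n+1}(8\rho_n)^{2/n}$.
\end{thm}

Both come from a statement with no curvature assumption,
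\cite[Theorem 2.1]{ceg}, which is contained in Theorem~\ref{metric}
below.

\medskip
The proof in \cite{ceg} looks for $k$ well separated sets, each carrying
a prescribed share of $|\Sigma|$. It selects $2k$ balls of successively
maximal mass and distinguishes two cases according to the mass of the
last one. In one case the test functions live on these balls. In the
other they live on sets supplied by a version of the decomposition lemma
of Colbois and Maerten \cite{cm}, which needs its own inductive
construction. The extension to the $p$-Laplacian in \cite[Appendix A]{cp}
rests on the same tool, and we know of no earlier proof that avoids it.

\medskip
Here no mass is prescribed. We fix a radius $r$ and observe that, away
from at most $k-1$ exceptional balls, doubling a ball of radius $r$
centered on $\Sigma$ multiplies the volume of $\Sigma$ inside it by at
least $\lambda_k(\Sigma)r^2$. Summing over a net gives
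$$\lambda_k(\Sigma)\,r^2\,|\Sigma_0|\le N|\Sigma|,$$
where $\Sigma_0$ is the part of $\Sigma$ outside the exceptional balls
and $N$ is a packing constant. The isoperimetric inequality bounds
$|\Sigma_0|$ from below, and this ends the proof. The selection by mass,
the two cases and the decomposition lemma all disappear. An iteration
also shows that the exponent $1+2/n$ in Theorem~\ref{eucl} can be lowered
to any number greater than $2/n$, with a different constant
(Corollary~\ref{cor:log}).

\medskip
Several ingredients are borrowed. The lower bound for $|\Sigma_0|$ is a
condensed form of Step~1 in the proof of \cite[Proposition 2.1]{ceg}, and
the cutoff functions are the usual ones, also used there. Discarding a
bounded number of places where the Dirichlet eigenvalue is small is a
familiar device in compactness arguments: see the good and bad points of
\cite{knpp}, or \cite{sharp} for minimal hypersurfaces of bounded index.
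What we add is to use this device at one fixed scale and to sum the
resulting inequalities. The iteration is modelled on the concentration
argument of Gromov and Milman \cite{gm}; see \cite{gh} for a version of
that argument involving higher eigenvalues.

\section{A general eigenvalue bound}\label{sec:general}

All distances are measured with the distance $d$ of $M$, and balls are
open. A set is \emph{$r$-separated} if any two of its points are at
distance at least $r$. We shall use the packing condition
\begin{equation}\label{pack}
\#\bigl(Y\cap B(z,2r)\bigr)\le N
\quad\text{for all $z\in M$ and all $r$-separated $Y\subset M$.}
\end{equation}
As in \cite{ceg}, let $r_-(\Omega)\le\infty$ be the largest number such
that
\begin{equation}\label{growth}
|B(x,t)|<2\omega_{n+1}t^{n+1}
\quad\text{and}\quad
|\partial B(x,t)|<2\rho_nt^n
\end{equation}
whenever $x\in\Sigma$ and $0<t<r_-(\Omega)$. We abbreviate
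$$I_0=I_0(\Omega),\qquad J=I(\Omega)/I_0\ge1,$$
and assume $I_0>0$, since otherwise there is nothing to prove. Finally,
we put $\mu(E)=|E\cap\Sigma|$ for Borel sets $E\subset M$, and
$A^t=\{z\in\Sigma: d(z,A)<t\}$ for $A\subset\Sigma$.

\medskip
The spectrum enters only through the following statement.

\begin{prop}\label{main}
Suppose that $r>0$ and $N$ satisfy \eqref{pack}, and let $k\ge1$. There
is a set $X\subset\Sigma$ of at most $k-1$ points such that
$$\lambda_k(\Sigma)\,r^2\,|A|\le N\,|A^{2r}|$$
for every Borel set $A\subset\Sigma\setminus\bigcup_{x\in X}B(x,4r)$.
\end{prop}

Combined with the isoperimetric inequality, it gives the general bound.

\begin{thm}\label{metric}
Let $0<r_0<r_-(\Omega)$, and let $N$ satisfy \eqref{pack} for all
$0<r\le r_0/4$. Then for every $k\ge1$,
\begin{equation}\label{bound}
\lambda_k(\Sigma)\le32\,NJ\,
\max\left\{\frac1{r_0^2},\
\left(8\rho_nJ\frac{k}{|\Sigma|}\right)^{2/n}\right\}.
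\end{equation}
\end{thm}

In \cite[Theorem 2.1]{ceg} it is assumed that $r_0<r_-(\Omega)/4$ and
that, for $s<r_0$, every ball of radius $4s$ is covered by $N_M(r_0)$
balls of radius $s$. The conclusion there is
\begin{equation}\label{old}
\lambda_k(\Sigma)\le256\,N_M(r_0)^2J
\left\{\frac1{r_0^2}+
\left(16\rho_nJ\frac{k}{|\Sigma|}\right)^{2/n}\right\}.
\end{equation}
A ball of radius $s=r/2$ contains at most one point of an $r$-separated
set. The covering hypothesis therefore gives \eqref{pack} with
$N=N_M(r_0)$, and \eqref{bound} implies \eqref{old}.

\begin{proof}[Proof of Proposition~\ref{main}]
Write $\lambda=\lambda_k(\Sigma)$ and consider
$$G=\bigl\{x\in\Sigma:\ \mu(B(x,2r))<\lambda r^2\mu(B(x,r))\bigr\}.$$
For $x\in G$, the function
$f_x=\min\{1,(2-d(x,\cdot)/r)_+\}$ is $\frac1r$-Lipschitz on $\Sigma$.
It equals $1$ in $B(x,r)$. Outside $B(x,2r)$ it vanishes, and so does its
gradient almost everywhere. Hence
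$$\frac{\int_\Sigma|\nabla_\Sigma f_x|^2}{\int_\Sigma f_x^2}
\le\frac{\mu(B(x,2r))}{r^2\mu(B(x,r))}<\lambda.$$
If $G$ contained a $4r$-separated set of $k$ points, the corresponding
balls $B(x,2r)$ would be disjoint. The functions $f_x$ would then span a
$k$-dimensional subspace of $H^1(\Sigma)$ on which the maximum of the
Rayleigh quotient is less than $\lambda_k(\Sigma)$, contrary to the
min-max principle. So a maximal $4r$-separated subset $X$ of $G$,
possibly empty, has at most $k-1$ points. By maximality,
$G\subset\bigcup_{x\in X}B(x,4r)$.

Now let $A$ be as in the statement, and let $Y$ be a maximal
$r$-separated subset of $A$. It is finite because $\Sigma$ is compact.
The balls $B(y,r)$, $y\in Y$, cover $A$, and no point of $Y$ belongs to
$G$. Thus
$$\lambda r^2|A|\le\sum_{y\in Y}\lambda r^2\mu(B(y,r))
\le\sum_{y\in Y}\mu(B(y,2r))\le N|A^{2r}|.$$
The last inequality holds because, by \eqref{pack}, no point lies in more
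than $N$ of the balls $B(y,2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{metric}]
Set
\begin{equation}\label{radius}
R=\min\left\{r_0,\ \left(\frac{|\Sigma|}{8\rho_nJk}\right)^{1/n}\right\},
\end{equation}
so that \eqref{bound} reads $\lambda_k(\Sigma)\le32NJ/R^2$.

\medskip
\noindent\textbf{Step 1}\\
We claim that if $X\subset\Sigma$ has at most $k$ points, then
$\Sigma_0=\Sigma\setminus\bigcup_{x\in X}B(x,R)$ satisfies
\begin{equation}\label{left}
|\Sigma_0|\ge\frac{|\Sigma|}{2J}.
\end{equation}
Put $p=n/(n+1)$. Small geodesic balls in $\Omega$ show that
$I_0\le\rho_n/\omega_{n+1}^{\,p}$. By \eqref{growth}, for $x\in X$ both
$I_0|B(x,R)|^p$ and $|\partial B(x,R)|$ are at most $2\rho_nR^n$. In
particular, the spheres $\partial B(x,R)$ have zero $(n+1)$-volume. The
boundary of the open set
$U=\Omega\setminus\bigcup_{x\in X}\overline{B(x,R)}$ lies in the union of
$\Sigma_0$ and these spheres. Since $t\mapsto t^p$ is subadditive and
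$I_0|U|^p\le|\partial U|$, we get
\begin{align*}
\frac{|\Sigma|}{J}=I_0|\Omega|^p
&\le I_0|U|^p+\sum_{x\in X}I_0|B(x,R)|^p\\
&\le|\Sigma_0|+4k\rho_nR^n
\le|\Sigma_0|+\frac{|\Sigma|}{2J}.
\end{align*}
This proves \eqref{left}.

\medskip
\noindent\textbf{Step 2}\\
Take the set $X$ given by Proposition~\ref{main} for $r=R/4$, and choose
$A=\Sigma_0$. By \eqref{left},
\[
\lambda_k(\Sigma)\le\frac{16N}{R^2}\,\frac{|\Sigma|}{|\Sigma_0|}
\le\frac{32NJ}{R^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{eucl} and \ref{ricci}, and further remarks}
\label{sec:proofs}

It remains to find admissible $r_0$ and $N$ under a Ricci bound. This is
a standard use of the Bishop--Gromov comparison theorem
\cite[\S III.4]{chavelbook}, which we recall. Suppose that
$\mathrm{Ric}\ge-na^2$ with $a>0$, and let
$$v(t)=\rho_n\int_0^t\left(\frac{\sinh as}{a}\right)^nds.$$
Then for every $x\in M$ the ratio $|B(x,t)|/v(t)$ is nonincreasing in $t$
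and at most $1$, and $|\partial B(x,t)|\le v'(t)$. The last inequality is
valid for all $t>0$: the set $\partial B(x,t)$ consists of endpoints of
minimizing geodesics of length $t$ from $x$, so Bishop's bound on the
Jacobian of $\exp_x$ and the area formula apply.

\begin{proof}[Proof of Theorem~\ref{ricci}]
We may assume $a>0$, since only $a^2$ matters and the case $a=0$ follows
by letting $a\to0$. Put $r_0=1/(a\sqrt n)$. Comparing power series gives
$u\le\sinh u\le ue^{u^2/6}$ for $u\ge0$. As $e^{2/3}<2$, for
$0<t\le2r_0$ we obtain
$$\rho_nt^n\le v'(t)<2\rho_nt^n,\qquad
\omega_{n+1}t^{n+1}\le v(t)<2\omega_{n+1}t^{n+1}.$$
In particular $r_-(\Omega)\ge2r_0>r_0$.

Let $r\le r_0/4$, and let $Y$ be a nonempty finite $r$-separated subset
of a ball of radius $2r$. The balls $B(y,r/2)$, $y\in Y$, are disjoint.
If $B(y_0,r/2)$ is one of least volume, they all lie in $B(y_0,9r/2)$, so
$$\#Y\le\frac{|B(y_0,9r/2)|}{|B(y_0,r/2)|}
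\le\frac{v(9r/2)}{v(r/2)}\le2\cdot9^{n+1}.$$
Now apply Theorem~\ref{metric} with $N=2\cdot9^{n+1}$ and
$r_0^{-2}=na^2$, and bound the maximum by the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eucl}]
The classical isoperimetric inequality says that
$I_0=(n+1)\omega_{n+1}^{1/(n+1)}$ in $\R^{n+1}$. Theorem~\ref{ricci} with
$a=0$ gives the result, because $\beta_nI_0^{-1-2/n}=\gamma_n$.
\end{proof}

Let us compare constants with \cite{ceg}. The Euclidean constant there
has $2^{10n+18+8/n}=2^{8+8/n}\,1024^{n+1}$ in place of our
$2^{6+6/n}\,9^{n+1}$. For Theorem~\ref{ricci} with $a=0$, only $\beta_n$
matters, and its value there is $256\cdot1024^{n+1}(16\rho_n)^{2/n}$. For
$a\ne0$ the two constants there are
$$\alpha_n'=256\,V(n)^2/r(n)^2,\qquad
\beta_n'=(16\rho_n)^{2/n}\alpha_n',$$
where $V(n)\ge32^{n+1}$ and $r(n)<2$ is the positive root of
$(\sinh t)^n=2t^n$. Hence $\alpha_n'\ge64\cdot1024^{n+1}$. In every case
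our constants are the smaller ones.

\medskip
So far we have bounded $|A^{2r}|$ by $|\Sigma|$. Applying
Proposition~\ref{main} repeatedly instead improves the dependence on $J$.

\begin{cor}\label{cor:log}
Under the hypotheses of Theorem~\ref{metric}, for every $k\ge1$,
$$\lambda_k(\Sigma)\le4eN\bigl(2+\log(2J)\bigr)^2
\max\left\{\frac1{r_0^2},\
\left(8\rho_nJ\frac{k}{|\Sigma|}\right)^{2/n}\right\}.$$
In particular, there is a constant $C_n$ depending only on $n$ such that,
if $M=\R^{n+1}$,
$$\lambda_k(\Sigma)|\Sigma|^{2/n}\le
C_n\bigl(2+\log(2J)\bigr)^2I(\Omega)^{2/n}k^{2/n}.$$
\end{cor}

\begin{proof}
Keep $R$ as in \eqref{radius}. Put $j=\lceil\log(2J)\rceil\ge1$ and
$r=R/(2j+2)\le r_0/4$. Let $X$ be given by Proposition~\ref{main} for
this $r$, and set
$$m(t)=\Bigl|\Sigma\setminus\bigcup_{x\in X}B(x,t)\Bigr|.$$
For $t\ge4r$, the proposition and the triangle inequality give
$\lambda_k(\Sigma)r^2m(t)\le Nm(t-2r)$. Using this for the $j$ values
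$t=R,R-2r,\dots,4r$, and then \eqref{left}, we find
$$\left(\frac{\lambda_k(\Sigma)r^2}{N}\right)^j
\le\frac{|\Sigma|}{m(R)}\le2J\le e^j.$$
Thus $\lambda_k(\Sigma)\le4eN(j+1)^2/R^2$, and the first assertion
follows from $j+1\le2+\log(2J)$. In $\R^{n+1}$, take $N=2\cdot9^{n+1}$
and let $r_0\to\infty$.
\end{proof}

\end{document}
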